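\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Infinitely many nonradial solutions for fractional nonlinear scalar field equations in every dimension $N\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct infinitely many nonradial solutions of
$$(-\Delta)^su+\mu u=g(u),\qquad u\in H^s(\R^N),$$
for all $N\ge2$ and all $s\in(0,1)$. This includes $N=2,3$, where no nonradial solution was known. The result holds for every subcritical power and for an open dense set of Berestycki--Lions nonlinearities. If $g$ is continuous and behaves at the origin like an $L^2$ subcritical power, we obtain infinitely many nonradial solutions of any prescribed mass, without assuming that $g$ is odd. The solutions consist of concentric rings, some under tension and some under compression, which are bound together by their algebraic tails.
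\end{abstract}

\tableofcontents

\section{Introduction}

Replacing Brownian paths with L\'evy flights in Feynman's integral led Laskin \cite{Las} to the fractional Schr\"odinger equation, which has since found a place in optics \cite{Lon}. Its nonlinear version is $i\partial_t\psi=(-\Delta)^s\psi-g(\psi)$, with $s\in(0,1)$. A standing wave $e^{i\mu t}u(x)$ with real profile solves
\begin{equation}\label{eq}
(-\Delta)^su+\mu u=g(u),\qquad u\in H^s(\R^N).
\end{equation}
One can fix the frequency $\mu>0$, or regard it as an unknown and prescribe the mass:
$$(P_m)\qquad (-\Delta)^su+\mu u=g(u),\quad u\in H^s(\R^N),\quad \|u\|_2^2=m.$$
The energy for $(P_m)$ is $\mc L(u)=\frac12\|(-\Delta)^{s/2}u\|_2^2-\int G(u)$, where $G(t)=\int_0^tg$. Cingolani, Gallo and Tanaka \cite{CGT} treated odd $L^2$ subcritical nonlinearities in all dimensions $N\ge2$. They found arbitrarily many \emph{radial} solutions of $(P_m)$ for large $m$, and infinitely many for every $m$ when $g$ is also $L^2$ subcritical at the origin.

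Whether there are \emph{nonradial} bound states is a question of Berestycki and Lions \cite[Section 10.8]{BL}. For $s=1$ and $N\ge4$ one can impose a symmetry that excludes radial functions. This was done by Bartsch and Willem \cite{BW}, Lorca and Ubilla \cite{LU} and Mederski \cite{Med}, and multiplicity for $N=5$ was recently obtained by Ji and Luo \cite{JiL}. Jeanjean and Lu \cite{JL} used the same device for prescribed mass, and asked in \cite[Remark 1.3]{JL} what happens in $\R^2$ and $\R^3$, where it is not available. In these dimensions Musso, Pacard and Wei \cite{MPW} obtained solutions for $s=1$ and fixed $\mu$ by gluing copies of a nondegenerate ground state; see also \cite{AMPW}.

For $s<1$, Ikoma \cite{Iko} extended the symmetry method, which again needs $N\ge4$. Other nonradial solutions rely on a potential \cite{LPY,WZ} or concern the Sobolev critical equation with $\mu=0$ \cite{Fang,TXZZ}. To our knowledge, no nonradial solution of \eqref{eq} with $s<1$ has been found for $N=2$ or $N=3$, even for a pure power.

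Throughout the paper $N\ge2$, $s\in(0,1)$ and $p^*=\frac{N+2s}{N-2s}$. We call a function \emph{nonradial} if it is not radial about any point. Two functions are \emph{distinct} if no isometry of $\R^N$ carries one to the other. We denote by $\G_k$ the product of the dihedral group of order $2k$, acting on $(x_1,x_2)$, and of $O(N-2)$, acting on the remaining variables.

\begin{theorem}\label{T1}
Let $\mu>0$, $1<p<p^*$ and $g(t)=|t|^{p-1}t$. For every sufficiently large integer $k$, equation \eqref{eq} has a nonradial, sign-changing, $\G_k$-invariant solution $u_k$. These solutions are pairwise distinct.
\end{theorem}

Next fix $\mu>0$ and $\bar p\in(1,p^*)$. Let $\mc B$ be the set of odd continuous functions satisfying the Berestycki--Lions conditions
\begin{itemize}
\item[(g1)] $g(t)/t\to0$ as $t\to0$;
\item[(g2)] $\|g\|:=\sup_{t\ne0}|g(t)|/(|t|+|t|^{\bar p})<\infty$;
\item[(g3)] $G(t_0)>\frac\mu2t_0^2$ for some $t_0>0$.
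\end{itemize}
We give $\mc B$ the topology of the norm in (g2).

\begin{theorem}\label{T2}
The conclusion of Theorem \ref{T1} holds for every $g$ in an open and dense subset of $\mc B$.
\end{theorem}

For $(P_m)$ we need neither genericity nor oddness. We only ask that $g$ be continuous and that, for some $p\in(1,p^*)$, one of the following holds:
\begin{itemize}
\item[(g4)] $g(t)/(|t|^{p-1}t)$ has a finite positive limit as $t\to0$;
\item[(g5)] $g(t)/(|t|^{p-1}t)$ has a finite positive limit as $|t|\to\infty$, and (g1) holds.
\end{itemize}

\begin{theorem}\label{T3}
Let $g\in C(\R,\R)$.
\begin{itemize}
\item[\rm(i)] Assume {\rm(g4)} with $p<1+\frac{4s}N$. For every $m>0$, $(P_m)$ has infinitely many distinct nonradial solutions $u_k$, with $\mc L(u_k)<0$ and $\mc L(u_k)\to0$.
\item[\rm(ii)] Assume {\rm(g5)} with $p>1+\frac{4s}N$. For every $m>0$, $(P_m)$ has infinitely many distinct nonradial solutions.
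\item[\rm(iii)] Assume {\rm(g4)} with $p>1+\frac{4s}N$, or {\rm(g5)} with $p<1+\frac{4s}N$. There is $c>0$ such that, for all large $m$, $(P_m)$ has at least $cm$ distinct nonradial solutions.
\end{itemize}
All these solutions change sign, have $\mu>0$ and satisfy the Pohozaev identity.
\end{theorem}

Theorem \ref{T3} is a nonradial counterpart of the multiplicity theorem in \cite{CGT}, and it shows that for these nonlinearities multiplicity does not depend on oddness. We do not know whether the conclusion of Theorem \ref{T2} holds for \emph{every} $g\in\mc B$.

The construction of \cite{MPW} meets an obstruction when $s<1$. Distant bumps with centres $z_i$ and signs $\sigma_i$ interact through $\sum\sigma_i\sigma_j|z_i-z_j|^{-N-2s}$. Unlike the exponential interaction of the local problem, this function is homogeneous. It therefore vanishes at each of its critical points, and the equilibrium conditions have one more equation than there are unknowns modulo dilation.

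We break the homogeneity by combining objects of different dimensions. To a solution that is periodic in one variable and decays in the others we attach a \emph{charge} and a \emph{tension}. The ground state of $\R^{N-1}$, extended trivially to $\R^N$, has positive tension independent of the period. We also construct a solution made of three rows of bumps, whose tension is negative and varies with the period. Both have positive charge, so they attract each other. We bend finitely many copies into large concentric rings, with those of the first kind inside. The period is chosen so that the tensions add up to zero, and the gaps so that the attraction balances the curvature forces.

The idea of balancing tension against compression comes from \cite{MPW,AMPW}, and that of using $k$ as the large parameter from \cite{WY}. Reduction methods for fractional bumps go back to \cite{DDW}. Resonances along a curve of concentration appear in \cite{DKW}, and local Pohozaev identities were used to remove Lagrange multipliers in \cite{PWY}. We write such an identity in terms of the Green function. In this form it determines the forces from a uniform approximation of the solution with no rate, which is why continuous nonlinearities are allowed.

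Section \ref{s2} contains preliminaries and the Pohozaev identity. In Section \ref{s3} we study a lattice of point charges, and in Section \ref{s4} we construct the periodic solutions. They are glued in Section \ref{s5}, where Theorem \ref{T1} is proved. Sections \ref{s6} and \ref{s7} contain the proofs of Theorems \ref{T2} and \ref{T3}.

\section{The unconstrained problem and a local Pohozaev identity}\label{s2}

By scaling we take $\mu=1$ until Section \ref{s7}. We write $x=(x_1,x')=(x_1,x_2,x'')$, $\langle x\rangle=1+|x|$ and
$$\beta=N+2s>2,\qquad K_0(x)=\min\{|x|^{2s-N},|x|^{-\beta}\}\in L^1(\R^N).$$
Let $K$ be the kernel of $((-\Delta)^s+1)^{-1}$. In every dimension it is positive, strictly radially decreasing and of integral one \cite[Appendix C]{FLS}. For bounded $u$ and $\rho$, the equation $(-\Delta)^su+u=\rho$ is the same as $u=K*\rho$.

\begin{lemma}\label{kernel}
There is $\kappa>0$ such that, for $j=0,1,2$ and $x\ne0$,
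$$|x|^j|\nabla^jK(x)|\le CK_0(x),\qquad |\nabla^j(K(x)-\kappa|x|^{-\beta})|\le C|x|^{-\beta-2s-j}.$$
\end{lemma}

\begin{proof}
Suppose a symbol satisfies $|\partial^\alpha a(\xi)|\le C_\alpha|\xi|^{r-|\alpha|}$ for all $\alpha$, with $r>-N$. By dyadic decomposition, the $j$-th derivatives of its kernel are $O(|x|^{-N-r-j})$ off the origin. Apply this to $a=(1+|\xi|^{2s})^{-1}$ with $r=-2s$, and to the last term of $a=1-|\xi|^{2s}+|\xi|^{4s}a$ with $r=4s$. Off the origin, the kernel of $1-|\xi|^{2s}$ is $\kappa|x|^{-\beta}$.
\end{proof}

\begin{lemma}\label{decay}
If $u=K*\rho$ and $|\rho|\le\frac12|u|+h$, with $u$ and $h\ge0$ bounded, then $|u|\le CK_0*h$.
\end{lemma}

\begin{proof}
Iteration gives $|u|\le\sum_{j\ge1}2^{1-j}K^{*j}*h$. The sum of these kernels has symbol $(\frac12+|\xi|^{2s})^{-1}$, so it is a rescaling of $K$.
\end{proof}

We shall perturb from a nonlinearity $g_0$, with primitive $G_0$, that satisfies the following condition.
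\begin{itemize}
\item[(H)] $g_0\in C^1(\R)$ is odd and $g_0'(0)=0$. The equation $(-\Delta)^su+u=g_0(u)$ has a solution $Q$ on $\R^N$ and a solution $P$ on $\R^{N-1}$. Both are bounded, positive, radially decreasing, tend to zero at infinity, and are nondegenerate: every bounded solution of the linearized equation is a linear combination of their partial derivatives.
\end{itemize}
We regard $P=P(x')$ also as a function on $\R^N$. Lemma \ref{decay} gives $Q\le C\langle x\rangle^{-\beta}$ and $P\le C\langle x'\rangle^{1-\beta}$. It gives the same bounds for bounded solutions of the linearized equations, so nondegeneracy in $L^2$ is sufficient for (H). We set $q=\int Q=\int g_0(Q)>0$.

Frank and Lenzmann \cite{FL} and Frank, Lenzmann and Silvestre \cite{FLS} proved that, in every dimension and for every subcritical power, there is a positive radially decreasing ground state which is nondegenerate in $L^2$. A power that is subcritical in $\R^N$ is subcritical in $\R^{N-1}$. Hence we have the following.

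\begin{theorem}[\cite{FL,FLS}]\label{TFLS}
If $1<p<p^*$, then $g_0(t)=|t|^{p-1}t$ satisfies {\rm(H)}.
\end{theorem}

The next identity will be used in two settings. In the first, $S=\R^N$. In the second, all functions are $L$-periodic in $x_1$ and $S=\{-L/4<x_1<3L/4\}$. For $u=K*\rho$ and a Lipschitz vector field $X$ we define
\begin{equation}\label{PX}
\mc P_X(u)=\frac12\int_S\int_{\R^N}\rho(x)\rho(y)\,(X(x)-X(y))\cdot\nabla K(x-y)\,dy\,dx+\int_SG(u)\dv X\,dx .
\end{equation}

\begin{lemma}\label{poh}
Let $g\in C^1(\R)$ with $g(0)=0$, and let $\psi$ be smooth and bounded with all its derivatives. Let $u=K*(g(u)+\psi)$ be bounded, with $u,\psi\in L^1(S)$. Then $u\in C^1$, $\nabla u$ is bounded, and
$$\mc P_X(u)=\int_S\psi\,X\cdot\nabla u$$
for every $X\in C^1$ with $X$ and $\nabla X$ bounded (and periodic, in the second setting).
\end{lemma}

\begin{proof}
Convolution with $K$ gains $2s$ derivatives in H\"older spaces, see \cite{Sil}. By iteration, $u$ and $\rho=g(u)+\psi$ are $C^1$ with bounded gradients. Hence
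$$\int_S\rho\,X\cdot\nabla u=\int_S\psi\,X\cdot\nabla u-\int_SG(u)\dv X.$$
On the left write $\nabla u=K*\nabla\rho$ and cut $K$ off smoothly and radially in $B_\varepsilon(0)$. Move the derivative onto the kernel and symmetrize in $x,y$. As $\varepsilon\to0$, Lemma \ref{kernel} and dominated convergence give the double integral in \eqref{PX}.
\end{proof}

If $\psi=0$ and $S=\R^N$, a cut-off argument allows $X(x)=x$. The symbol of $x\cdot\nabla K$ is $-Na+2s|\xi|^{2s}a^2$, with $a=(1+|\xi|^{2s})^{-1}$. Thus $\mc P_x(u)=0$ is the usual Pohozaev identity
\begin{equation}\label{classic}
\frac12\int g(u)u-\int G(u)=\frac sN\|(-\Delta)^{s/2}u\|_2^2 .
\end{equation}
The field $X=(0,x')$ gives the same identity for $P$ on $\R^{N-1}$, with $N-1$ in place of $N$.

\section{Geometry of a lattice with three rows}\label{s3}

For $\eta\in\R^3$ with $\eta_1\neq\eta_2$, let $\mc Z(\eta)$ be the union of the rows $z_a+\Z e_1$, where
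$$z_1=(0,\eta_1,0),\qquad z_2=(0,\eta_2,0),\qquad z_3=(\tfrac12,\eta_3,0).$$
We set $\sigma_z=1$ on the first two rows and $\sigma_z=-1$ on the third. The interaction per period is
$$E(\eta)=\frac12\sum_{a=1}^3\ \sum_{z\in\mc Z(\eta)\setminus\{z_a\}}\frac{\sigma_{z_a}\sigma_z}{|z_a-z|^{\beta}} .$$

\begin{lemma}\label{lattice}
For every $\beta\geq2$, $E$ has a critical point $\eta^*=(h,-h,0)$, $h>0$, such that $E(\eta^*)<0$ and the Hessian of $E$ in $(\eta_1,\eta_2)$ is invertible at $\eta^*$.
\end{lemma}

\begin{proof}
The function $E$ is invariant under translation along $(1,1,1)$, and $E(h+y,-h+y,0)$ is even in $y$. It is therefore enough to find $h$ such that, at $y=0$, we have $\partial_hE=0$, $\partial_h^2E\ne0$, $\partial_y^2E\ne0$ and $E<0$.

Put $\gamma=\frac\beta2+1\geq2$ and $\tau=4h^2$. All sums below run over positive integers. At $y=0$, $E$ equals
$$f(\tau)=3\zeta(\beta)+\tau^{1-\gamma}+2\sum_j(j^2+\tau)^{1-\gamma}-4^\gamma\sum_{j\ \rm odd}(j^2+\tau)^{1-\gamma}.$$
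Then $f'=(\gamma-1)\tau^{-\gamma}(H-1)$, where
$$H=(4^\gamma-2)\sum_{j\ \rm odd}b_j-2\sum_{j\ \rm even}b_j,\qquad b_j(\tau)=\Big(\frac\tau{j^2+\tau}\Big)^\gamma .$$
For $\tau\le1$, both $b_j$ and $b_j'=\gamma\tau^{\gamma-1}j^2(j^2+\tau)^{-\gamma-1}$ decrease with $j$. So $H'>0$ on $(0,1]$, and $H(1)\ge(4^\gamma-4)2^{-\gamma}>1$.

Let $\tau_0=1.05/(2\gamma-1)\le0.35$. Since $\sum_{j\ge3\ \rm odd}j^{-4}=\frac{\pi^4}{96}-1<0.015$, at $\tau_0$ we have
$$\sum_{j\ge3\ \rm odd}\frac{b_j}{b_1}\le4^{-\gamma}\sum_{j\ge3\ \rm odd}\Big(\frac{5.4}{j^2}\Big)^2<\frac{4^{-\gamma}}2 .$$
Therefore $H(\tau_0)\le(4^\gamma-\frac32)b_1(\tau_0)$. Now $1/b_1(\tau_0)=\big(\frac{2\gamma+0.05}{1.05}\big)^\gamma$. This is at least $4^\gamma$ if $\gamma\ge2.075$. If $2\le\gamma\le2.075$, then $4^\gamma<18$ and it is at least $4^\gamma(1-\frac\gamma{28})>4^\gamma-\frac32$. Hence $H(\tau_0)<1$, and there is $\tau_*\in(\tau_0,1)$ with $f'(\tau_*)=0<f''(\tau_*)$. Moreover
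$$f(\tau_*)<f(1)\le1+5\zeta(2)-4\big(2^{\gamma-1}+0.4^{\gamma-1}\big)<9.3-9.6<0 .$$

Finally, $-\partial_y^2E$ at $y=0$ is a positive multiple of
$$\sum_{j\ \rm odd}\big((2\gamma-1)\tau-j^2\big)\Big(\frac{1+\tau}{j^2+\tau}\Big)^{\gamma+1}\ \ge\ (2\gamma-1)\tau-1-0.015(1+\tau)^3\qquad(\tau\le1).$$
The right side is concave in $\tau$ and positive at $\tau_0$ and at $1$. It is therefore positive at $\tau_*$.
\end{proof}

\section{Periodic solutions and their tension}\label{s4}

In this section and the next we assume (H). Let $\mc C_L$ be the space of bounded continuous functions on $\R^N$ that are even and $L$-periodic in $x_1$ and $O(N-2)$-invariant in $x''$.

\begin{definition}
A \emph{chain} of period $L$ is a nonzero $V\in\mc C_L$ such that $V=K*g_0(V)$ and $V\to0$ uniformly as $|x'|\to\infty$. It is \emph{nondegenerate} if every $\phi\in\mc C_L$ with $\phi=K*(g_0'(V)\phi)$ is a multiple of $\partial_2V$. Its \emph{charge} and \emph{tension} are
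$$\nu(V)=\frac1L\int_SV=\frac1L\int_Sg_0(V),\qquad T(V)=-\frac1L\,\mc P_{x_1e_1}(V).$$
\end{definition}

By Lemma \ref{decay}, $V$ and every such $\phi$, in particular $\partial_2V$, are $O(\langle x'\rangle^{1-\beta})$. Hence they belong to $L^1(S)$.

\subsection{A chain under tension}

\begin{proposition}\label{tube}
The function $P$ is a chain of every period $L$. Its charge and tension are positive and independent of $L$. It is nondegenerate for all $L$ outside a locally finite subset of $(0,\infty)$.
\end{proposition}

\begin{proof}
Clearly $\nu(P)=\int_{\R^{N-1}}P>0$. Since $\int x_1\partial_1K\,dx_1=-\int K\,dx_1$, we have $T(P)=\int_{\R^{N-1}}\big(\frac12g_0(P)P-G_0(P)\big)$. This is positive by \eqref{classic}.

Let $\phi\in\mc C_L$ solve the linearized equation. Its $j$-th Fourier coefficient in $x_1$ lies in the $L^2(\R^{N-1})$ kernel of
$$H_\omega=(-\Delta+\omega^2)^s+1-g_0'(P),\qquad\omega=2\pi j/L .$$
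For $j=0$ it is a multiple of $\partial_2P$, by (H) and the symmetry in $x''$. The essential spectrum of $H_\omega$ lies in $[1,\infty)$, so $H_0$ has finitely many nonpositive eigenvalues. The quadratic form of $H_\omega$ is strictly increasing in $\omega\geq0$. By the minimax principle, each eigenvalue vanishes for at most one $\omega$. Thus $H_\omega$ has a kernel for only finitely many values $\omega_i>0$, and it suffices to exclude the periods $2\pi j/\omega_i$.
\end{proof}

\subsection{A chain under compression}

\begin{proposition}\label{chain}
For all large $L$ there is a nondegenerate chain $V_L$ of period $L$ with the following properties.
\begin{itemize}
\item[\rm(a)] The map $L\mapsto V_L$ is continuous for locally uniform convergence, and $|V_L|\le C\langle x'\rangle^{1-\beta}$ locally uniformly in $L$.
\item[\rm(b)] As $L\to\infty$, $\|V_L-\sum_{z\in L\mc Z(\eta_L)}\sigma_zQ(\cdot-z)\|_\infty\to0$ for some $\eta_L\to\eta^*$.
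\item[\rm(c)] As $L\to\infty$, $L\nu(V_L)\to q>0$ and $L^{\beta+1}T(V_L)\to\beta\kappa q^2E(\eta^*)<0$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\alpha\in(0,\frac1{16})$ such that the points of $\mc Z(\eta^*)$ are more than $8\alpha$ apart. All limits in this proof are for $L\to\infty$, uniformly in $|\eta-\eta^*|\le\alpha$. The letter $z$ runs over $L\mc Z(\eta)$, with the signs of Section \ref{s3}. Choose $Z\in C_c^\infty(\R^N)$, even in $x_1$, odd in $x_2$ and $O(N-2)$-invariant, with $\int Z\partial_2Q=1$. Set
$$W=\sum_z\sigma_zQ(\cdot-z),\qquad Z_a=\sum_{z\ \text{in row}\ a}\sigma_zZ(\cdot-z)\quad(a=1,2,3).$$

\textbf{Step 1:} for large $L$ and all $f\in\mc C_L$, $f_a\in\R$, the problem
\begin{equation}\label{lin}
\phi=K*\Big(g_0'(W)\phi+\sum_ac_aZ_a\Big)+f,\qquad\int_S\phi Z_a=f_a
\end{equation}
has a unique solution $(\phi,c)\in\mc C_L\times\R^3$, and $\|\phi\|_\infty+|c|\le C(\|f\|_\infty+\sum|f_a|)$.

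Suppose the estimate fails. Then along some sequence $L\to\infty$ we have $\|\phi\|_\infty+|c|=1$, while the data tend to zero. The functions $\phi-f$ are equicontinuous. Centred at a point of row $a$, a subsequence converges locally uniformly to a solution of
$$\phi_\infty=K*(g_0'(Q)\phi_\infty\pm c_{a,\infty}Z),\qquad\int\phi_\infty Z=0,$$
which is even in $x_1$ and $O(N-2)$-invariant. Multiplying by $g_0'(Q)\partial_2Q$ and integrating gives $c_{a,\infty}=0$. By (H), $\phi_\infty$ is a multiple of $\partial_2Q$, and so it vanishes. The set $\{|g_0'(W)|\ge\frac12\}$ stays within bounded distance of the lattice. Hence $\|\phi\|_\infty\le\frac12\|\phi\|_\infty+o(1)$ and $c\to0$, a contradiction. Existence follows from the Fredholm alternative, because $\phi\mapsto K*(g_0'(W)\phi)$ is compact on $\mc C_L$.

\smallskip
\textbf{Step 2:} reduction.

We have $\|W-K*g_0(W)\|_\infty\to0$ and $\int_SWZ_a\to0$. By Step 1 and the contraction principle, the problem
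\begin{equation}\label{red}
u=K*\rho,\qquad\rho=g_0(u)+\sum_ac_aZ_a,\qquad\int_SuZ_a=0
\end{equation}
has a unique solution $(u,c)$ in a closed ball of fixed small radius about $(W,0)$, and $\|u-W\|_\infty+|c|\to0$. Step 1 remains true with $g_0'(u)$ in place of $g_0'(W)$. By the implicit function theorem, $(u,c)$ is $C^1$ in $\eta$. By equicontinuity and uniqueness, it is continuous in $(L,\eta)$ for locally uniform convergence.

Let $d(x)=\dist(x,L\mc Z(\eta))$ and $w=\sum_z\langle\cdot-z\rangle^{-\beta}$. Lemma \ref{decay} and direct summation give
\begin{equation}\label{w1}
|u|+|\rho|\le Cw,\qquad w\le CL^{-\beta}\ \text{on }\{d\ge\alpha L\},\qquad\int_{S\cap\{d\ge\Lambda\}}w\le C\langle\Lambda\rangle^{-2s}
\end{equation}
for all $\Lambda\ge0$. Also $\rho(z+\cdot)\to\sigma_zg_0(Q)$ locally uniformly. In particular $\int_S\rho\to q$.

\smallskip
\textbf{Step 3:} interaction integrals.

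Let $\Phi(x,y)$ be symmetric and invariant under $(x,y)\mapsto(x+Le_1,y+Le_1)$. Assume that $|\Phi|\le CK_0(x-y)$, and that $\Phi=0$ when $x$ and $y$ lie in the same ball $B_{2\alpha L}(z)$. We claim that
\begin{equation}\label{Phi}
\sup_x\int_{\R^N}|\Phi|\,w(y)\,dy\le CL^{-\beta},\qquad\int_S\int_{\R^N}|\Phi|\,w(x)\,dy\,dx\le CL^{-2s}.
\end{equation}
If $|x-y|<\alpha L$ and $\Phi(x,y)\ne0$, then $d(x),d(y)\ge\alpha L$, and \eqref{w1} applies. For the other pairs, note that $K_0\mathbf 1_{\{|x|\ge\alpha L\}}$ has integral $O(L^{-2s})$ and that its $L$-periodization is $O(L^{-\beta})$. This proves \eqref{Phi}.

By \eqref{w1}, \eqref{Phi} and symmetry, the pairs with $d(x)\ge\Lambda$ or $d(y)\ge\Lambda$ contribute $O(L^{-\beta}\Lambda^{-2s})$ to $\int_S\int\rho(x)\rho(y)\Phi$. Suppose also that $\Phi(z+\cdot,z'+\cdot)=\Phi_0(z,z')+o(|z-z'|^{-\beta})$ on bounded sets, uniformly in $z\ne z'$. Letting $L\to\infty$ and then $\Lambda\to\infty$, we obtain
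\begin{equation}\label{point}
\int_S\int_{\R^N}\rho(x)\rho(y)\Phi\,dy\,dx=q^2\sum_{z\in S}\sum_{z'\ne z}\sigma_z\sigma_{z'}\Phi_0(z,z')+o(L^{-\beta}).
\end{equation}

Take a smooth $\xi_a\in\mc C_1$ that equals $1$ within distance $3\alpha$ of row $a$ of $\mc Z(\eta^*)$ and vanishes beyond distance $4\alpha$. Set $X_a(x)=L\xi_a(x/L)e_2$. On $B_{2\alpha L}(z)$ this field is the constant $\partial z/\partial\eta_a$. By Lemma \ref{poh},
\begin{equation}\label{Fa}
F_a(\eta):=\frac{L^\beta}{\kappa q^2}\mc P_{X_a}(u)=\frac{L^{\beta+1}}{\kappa q^2}A_ac_a,\qquad A_a=\int_SZ_a\partial_2u\to1 .
\end{equation}
We apply \eqref{point} to $\Phi=(X_a(x)-X_a(y))\cdot\nabla K(x-y)$. By Lemma \ref{kernel}, $\Phi_0$ is obtained by replacing $K$ with $\kappa|\cdot|^{-\beta}$. The last term of \eqref{PX} is $O(L^{-\beta-2s})$ by \eqref{w1}. Therefore $F_a\to\partial_aE$.

\smallskip
\textbf{Step 4:} $\partial_bF_a\to\partial_a\partial_bE$.

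Write $X=X_a$, $Y=X_b$, and let a dot denote $\partial/\partial\eta_b$. Since $\dot Z_i=-Y\cdot\nabla Z_i$, the functions $v=\dot u+Y\cdot\nabla u$ and $\tilde\rho=\dot\rho+\dv(\rho Y)$ satisfy
\begin{gather*}
\tilde\rho=g_0'(u)v+\sum_i\dot c_iZ_i+\rho\dv Y,\qquad\int_SvZ_i=0,\\
v(x)=K*\tilde\rho\,(x)+\int(Y(x)-Y(y))\cdot\nabla K(x-y)\rho(y)\,dy .
\end{gather*}
The last integral and $\rho\dv Y$ are $O(L^{-\beta})$, by \eqref{Phi} and \eqref{w1}. Step 1 then gives $\|v\|_\infty+\|\tilde\rho\|_\infty\le CL^{-\beta}$. We differentiate \eqref{PX} and integrate by parts:
\begin{align*}
\partial_b\mc P_X(u)={}&\frac12\int_S\int\rho(x)\rho(y)\Phi^Y+\int_S\int\rho(x)\tilde\rho(y)\Phi\\
&+\int_S\big(g_0(u)v\dv X+G_0(u)\dv(Y\dv X)\big).
\end{align*}
Here $\Phi^Y=(Y(x)\cdot\nabla_x+Y(y)\cdot\nabla_y)\Phi$. No term arises on the diagonal, because the flux through $\{|x-y|=\varepsilon\}$ is $O(\varepsilon^{2s})$. The second and third integrals are $O(L^{-\beta-2s})$, by \eqref{Phi} and \eqref{w1}. With $\tilde X=(Y\cdot\nabla)X$ we have
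$$\Phi^Y=\nabla^2K(x-y)[X(x)-X(y),Y(x)-Y(y)]+(\tilde X(x)-\tilde X(y))\cdot\nabla K(x-y).$$
The fields $X,Y,\tilde X$ are Lipschitz uniformly in $L$, and $\tilde X=0$ on the balls $B_{2\alpha L}(z)$. So \eqref{point} applies to $\Phi^Y$ and proves the claim.

\smallskip
\textbf{Step 5:} conclusion.

Fix $\eta_3=0$. By Steps 3 and 4 and Lemma \ref{lattice}, for large $L$ the system $F_1=F_2=0$ has a unique solution $\eta_L$ in a fixed small neighbourhood of $\eta^*$. It depends continuously on $L$ and tends to $\eta^*$. Lemma \ref{poh} with $X=e_2$ gives $\sum A_ac_a=0$. Hence $c=0$ at $\eta_L$, and the corresponding $u$ is a chain $V_L$. Properties (a), (b) and the first limit in (c) follow from Step 2.

Let $\phi\in\mc C_L$ solve the linearized equation at $V_L$. Since $\int_SZ_a\partial_{\eta_b}u=-LA_a\delta_{ab}$, there is $y\in\R^3$ such that $\phi-y\cdot\nabla_\eta u$ is orthogonal to all the $Z_a$. As $c=0$, this function solves \eqref{lin} with potential $g_0'(u)$, zero data and multipliers $-y\cdot\nabla_\eta c$. Thus $\phi=y\cdot\nabla_\eta u$ and $y\cdot\nabla_\eta c=0$. By \eqref{Fa} and Step 4, $\nabla_\eta c$ has rank at least two. The kernel therefore has dimension at most one, and it is spanned by $\partial_2V_L$.

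It remains to compute the tension. Let $X=L\xi(x_1/L)e_1$, where $\xi$ is smooth, $\xi(t)-t$ is $1$-periodic, and $\xi(t)=j/2$ for $|t-j/2|\le2\alpha$, $j\in\Z$. Lemma \ref{poh}, applied to $X-x_1e_1$, gives $-LT(V_L)=\mc P_X(V_L)$. The field $X$ is constant on each $B_{2\alpha L}(z)$, so Step 3 applies. In the $(x_1,x_2)$-plane we have $x_1\partial_1|x|^{-\beta}=-\beta|x|^{-\beta}-x_2\partial_2|x|^{-\beta}$. Hence
$$\mc P_X(V_L)=\kappa q^2L^{-\beta}\big(-\beta E(\eta^*)-\eta^*\cdot\nabla E(\eta^*)+o(1)\big).$$
Since $\nabla E(\eta^*)=0$, this completes (c).
\end{proof}

\section{Construction of nonradial solutions}\label{s5}

For a continuous $u$ with negative minimum, let $\#(u)$ be the number of components of $\{u<\frac12\min u\}$ that meet $\{u<\frac34\min u\}$. This number is unchanged by isometries, dilations and multiplication by positive constants. Theorems \ref{T1}--\ref{T3} will follow from the next result, in which the parameter $\lambda$ serves to adjust the mass.

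\begin{theorem}\label{main}
Assume {\rm(H)}. There are $\varepsilon_0,C_0,M_0>0$ and integers $k_0,n_2\geq1$ with the following property. Let $k\ge k_0$, and let $g_\lambda(t)$ be continuous in $(\lambda,t)\in[\frac12,2]\times\R$, with
\begin{equation}\label{close}
|g_\lambda(t)-g_0(t)|\le\varepsilon_0|t|\qquad\text{for }|t|\le C_0 .
\end{equation}
Then there are $\lambda\in[\frac12,2]$ and a $\G_k$-invariant $u\in H^{2s}(\R^N)$ such that
$$(-\Delta)^su+u=g_\lambda(u),\qquad\|u\|_2^2=\lambda kM_0,\qquad\|u\|_\infty\le C_0,\qquad\#(u)=n_2k .$$
Moreover $u$ is nonradial, changes sign and satisfies \eqref{classic}.
\end{theorem}

\subsection{Choice of the rings}

Fix $R_0$ such that $Q\le Q(0)/100$ outside $B_{R_0}(0)$. By Proposition \ref{chain} there is $L_0>4R_0$ such that, for $L\ge L_0$, we have $\nu(V_L)>0$, $T(V_L)<0$ and
\begin{equation}\label{shape}
|V_L+Q(\cdot-z)|\le\frac{Q(0)}{100}\ \text{ on }\overline B_{R_0}(z),\qquad V_L\ge-\frac{Q(0)}{50}\ \text{ outside these balls},
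\end{equation}
where $z$ runs over the third row.

The function $T(V_L)$ is continuous and negative, and it tends to zero. It therefore cannot be locally constant off a locally finite set. So there is a compact interval $I\subset[L_0,\infty)$ on which $P$ is nondegenerate and $T(V_L)$ is not constant. We take $I$ so short that $\int_SP^2$ and $\int_SV_L^2$ vary on it by a factor less than $\frac32$.

Choose positive integers $n_1,n_2$ such that $n_1T(P)+n_2T(V_L)$ takes both signs on $I$. Set $n=n_1+n_2$ and
$$U_a=P\ \ (1\le a\le n_1),\qquad U_a=V_L\ \ (n_1<a\le n),\qquad\Theta_j(L)=\sum_{a\le j}T(U_a).$$
We shrink $I$ so that $\Theta_n$ has strictly opposite signs at its endpoints and $|\Theta_n|<|T(V_L)|$ on $I$. Then $\Theta_j>0$ on $I$ for $1\le j<n$. Let $M(L)=\sum_a\int_SU_a^2$, and let $M_0$ be one of its values on $I$. Thus $\frac23<M(L)/M_0<\frac32$. Let $C_0=2+\sup_{L\in I,\,a}\|U_a\|_\infty$.

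For $t\in(0,\infty)^{n-1}$ and $1\le j\le n$ define
$$\bar F_j(L,t)=-2\pi\Theta_j(L)+\kappa_1L\sum_{a\le j<b}\frac{\nu(U_a)\nu(U_b)}{(t_a+\dots+t_{b-1})^\beta},$$
where $\kappa_1=\kappa\beta\int_\R(1+y^2)^{-1-\beta/2}dy$. For $j<n$ the sum lies between two positive multiples of $t_j^{-\beta}$. We can therefore fix $0<t_-<t_+$ such that, on $I\times[t_-,t_+]^{n-1}$,
\begin{equation}\label{faces}
\bar F_j>0\ \text{ if }t_j=t_-,\qquad\bar F_j<0\ \text{ if }t_j=t_+\qquad(j<n).
\end{equation}
The function $\bar F_n=-2\pi\Theta_n$ has opposite signs at the two ends of $I$. From now on constants may depend on all these choices, but not on $k$.

\subsection{The approximate solution}

Write $x=(r\cos\theta,r\sin\theta,x'')$ and $e_r=(\cos\theta,\sin\theta,0)$. For $(L,t)\in I\times[t_-,t_+]^{n-1}$ set
$$R=\frac{kL}{2\pi},\qquad D=k^{1/\beta},\qquad r_1=R,\qquad r_{a+1}=r_a+Dt_a .$$
Let $\Gamma_a$ be the circle $\{r=r_a,\ x''=0\}$, let $\Gamma=\bigcup\Gamma_a$, and let now $d(x)=\dist(x,\Gamma)$.

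Take a radial $\chi\in C_c^\infty(\R^{N-1},[0,1])$ equal to $1$ near the origin, and put $Z(x')=-x_2\chi(x'/R_1)$. As $R_1\to\infty$ we have $\int_SZ\partial_2U_a\to\int_SU_a>0$, uniformly in $L\in I$. We fix $R_1$ so that these integrals are positive. Define
$$W(x)=\sum_a\chi\Big(\frac{(r-r_a,x'')}{\sqrt D}\Big)U_a(R\theta,r-r_a,x''),\qquad Z_a(x)=Z(r-r_a,x'').$$
These functions belong to the space $\mc E_k$ of bounded continuous $\G_k$-invariant functions.

We call \emph{frame $a$} the coordinates $y$ given by $x=(r_a+y_2,y_1,y'')$. Let $k\to\infty$ with $(L,t)$ convergent. Since $1\ll D\ll R$, in frame $a$ we have $W\to U_a$ and $Z_a\to Z$ locally uniformly, and the rotation by $2\pi/k$ converges to the translation by $Le_1$. Also $W\to0$ as $d\to\infty$, uniformly in $k$. Considering separately sequences of points with $d$ bounded and with $d\to\infty$, we find
\begin{equation}\label{err}
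\|W-K*g_0(W)\|_\infty\to0\quad\text{uniformly in }(L,t).
\end{equation}

\begin{lemma}\label{lin2}
For large $k$ and all $f\in\mc E_k$, the problem
$$\phi=K*\Big(g_0'(W)\phi+\sum_ac_aZ_a\Big)+f,\qquad\int\phi Z_a=0\quad(1\le a\le n)$$
has a unique solution in $\mc E_k\times\R^n$, and $\|\phi\|_\infty+|c|\le C\|f\|_\infty$.
\end{lemma}

\begin{proof}
We argue as for \eqref{lin}. Suppose that $k\to\infty$, $\|\phi\|_\infty+|c|=1$ and $\|f\|_\infty\to0$. A limit in frame $a$ belongs to $\mc C_L$ and satisfies $\phi_\infty=K*(g_0'(U_a)\phi_\infty+c_{a,\infty}Z)$ and $\int_S\phi_\infty Z=0$. Testing with $g_0'(U_a)\partial_2U_a$ on $S$ gives $c_{a,\infty}=0$. The nondegeneracy of $U_a$ then gives $\phi_\infty=0$. Since $d$ is bounded on $\{|g_0'(W)|\ge\frac12\}$, we get $\|\phi\|_\infty\le\frac12\|\phi\|_\infty+o(1)$, a contradiction. The Fredholm alternative gives existence.
\end{proof}

\subsection{Balance of forces}

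For $u\in\mc E_k$ and $c\in\R^n$ set
$$A_a(u)=-\int u\dv(Z_ae_r),\qquad F_j(u,c)=\sum_{a\le j}A_a(u)c_a .$$
Let $w(x)=\int_\Gamma\langle x-z\rangle^{-\beta}dz$, where $dz$ is arc length.

\begin{proposition}\label{balance}
Let $k\ge1/\delta$, and let $g\in C^1(\R)$ satisfy $|g(\tau)-g_0(\tau)|\le\delta|\tau|$ for $|\tau|\le C_0$. Suppose that $u\in\mc E_k$ and
\begin{equation}\label{mod}
u=K*\rho,\qquad\rho=g(u)+\sum_ac_aZ_a,\qquad\|u-W\|_\infty+|c|\le\delta .
\end{equation}
If $\delta$ is small, then $A_a(u)>0$ and $|u|+|\rho|\le C_1w$ for a fixed $C_1$. Moreover, as $\delta\to0$,
$$F_j(u,c)-\bar F_j(L,t)\to0,\qquad k^{-1}\|u\|_2^2-M(L)\to0,$$
uniformly in all the data.
\end{proposition}

\begin{proof}
We have $|\rho|\le\frac12|u|$ outside a fixed neighbourhood of $\Gamma$, so Lemma \ref{decay} gives the pointwise bound. The length of $\Gamma$ inside any ball of radius $\ell$ is at most $C\min\{\ell,k\}$. By Fubini's theorem, for all $x_0$, $\ell>0$ and $\Lambda\geq0$,
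\begin{equation}\label{w2}
w\le C\langle d\rangle^{1-\beta},\qquad\int_{B_\ell(x_0)\cap\{d\ge\Lambda\}}w\le C\min\{\ell,k\}\langle\Lambda\rangle^{-2s}.
\end{equation}
We now work along a sequence with $\delta\to0$ and $(L,t)$ convergent. In frame $a$ we have $u\to U_a$, $\rho\to g_0(U_a)$ and $G(u)\to G_0(U_a)$ locally uniformly. Together with \eqref{w2}, this gives the limit of the mass and $A_a(u)/k\to\int_SZ\partial_2U_a>0$.

Let $X=\chi_j(r)e_r$, where $\chi_j=1$ on $[R/2,r_j+Dt_-/3]$ and $\chi_j=0$ outside $[R/4,r_j+2Dt_-/3]$. We choose $\chi_j$ so that $|\nabla X|\le C/D$ in the layer $\{Dt_-/3\le r-r_j\le2Dt_-/3\}$ and $|\nabla X|\le C/k$ elsewhere. Lemma \ref{poh}, on the whole space, gives $F_j(u,c)=\mc P_X(u)$. We split the double integral in \eqref{PX} at $|x-y|=D':=Dt_-/10$, and count the last term of \eqref{PX} with the near pairs.

\smallskip
\textbf{Near pairs.} If $x$ is within distance $D'$ of the layer and $|x-y|\le D'$, then $d(x),d(y)\ge D'$. By \eqref{w2} and $k=D^\beta$, these pairs contribute at most
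$$CD^{-1}\cdot kD^{-2s}\cdot D^{1-\beta}=CD^{-2s}\to0 .$$
Since $|G(u)|\le Cu^2$, the same bound holds for the integral of $G(u)\dv X$ over the layer.

For the other near pairs the integrand is bounded by $Ck^{-1}w(x)K_0(x-y)$. Those with $d(x)\ge\Lambda$ or $|x-y|\ge\Lambda$ contribute $O(\Lambda^{-2s})$, and so does the rest of $G(u)\dv X$ on $\{d\ge\Lambda\}$. Near $\Gamma_a$ with $a>j$ we have $X=0$. In frame $a\le j$, the vector $R(X(x)-X(y))$ converges to $(x_1-y_1)e_1$, and $R\dv X\to1$. There are $k$ congruent sectors, and $k/R=2\pi/L$. Letting $\delta\to0$ and then $\Lambda\to\infty$, we see that the near pairs give
$$\frac{2\pi}L\sum_{a\le j}\mc P_{x_1e_1}(U_a)=-2\pi\Theta_j(L).$$

\smallskip
\textbf{Far pairs.} A dyadic decomposition and \eqref{w2} give
$$\int_{\{|y-x|\ge\ell,\ d(y)\ge\Lambda\}}w(y)|x-y|^{-\beta-1}dy\le C\ell^{-\beta}\langle\Lambda\rangle^{-2s}.$$
Since $\int w\le Ck=CD^\beta$, the integral of $w(x)w(y)|\nabla K(x-y)|$ over all far pairs is bounded. The part where $d(x)\ge\Lambda$, $d(y)\ge\Lambda$ or $|x-y|\ge\Lambda D$ is $O(\Lambda^{-2s})$.

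In the remaining pairs, $x$ is within distance $\Lambda$ of some $\Gamma_a$ and $y$ is within distance $\Lambda$ of some $\Gamma_b$. If $a,b\le j$ or $a,b>j$, then $|X(x)-X(y)|\le C\Lambda D/k\to0$. Let $a\le j<b$; the symmetric pairs cancel the factor $\frac12$ in \eqref{PX}. On the scale $D$, the two circles converge to parallel lines at distance $t_{ab}=t_a+\dots+t_{b-1}$, and the sum over the periods along $\Gamma_b$ is a Riemann sum. By Lemma \ref{kernel}, as $\delta\to0$ and then $\Lambda\to\infty$, the contribution tends to
$$L\,\nu(U_a)\nu(U_b)\int_\R\frac{\kappa\beta\,t_{ab}}{(y^2+t_{ab}^2)^{1+\beta/2}}\,dy=\frac{\kappa_1L\,\nu(U_a)\nu(U_b)}{t_{ab}^\beta}.$$
Adding all contributions gives $\bar F_j(L,t)$.
\end{proof}

\subsection{The fixed point}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1:} the case where each $g_\lambda$ is $C^1$.

Fix $\delta\in(0,1)$ with $\delta<Q(0)/200$. By Proposition \ref{balance} we can take it so small that, for every solution of \eqref{mod}, the $F_j$ have the signs of the $\bar F_j$ in \eqref{faces}, $F_n$ has the sign of $\bar F_n$ at the ends of $I$, and $\frac12<\|u\|_2^2/(kM_0)<2$. Consider the closed convex set
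$$\mc D=\{(\phi,c)\in\mc E_k\times\R^n:\|\phi\|_\infty+|c|\le\delta\}\times I\times[t_-,t_+]^{n-1}\times[\tfrac12,2],$$
with the topology of locally uniform convergence in $\phi$.

Given $(\phi,c,L,t,\lambda)\in\mc D$, put $u=W+\phi$. Let $(\hat\phi,\hat c)$ be the solution in Lemma \ref{lin2} for
$$f=K*\big(g_\lambda(u)-g_0'(W)\phi\big)-W .$$
With $\Pi$ denoting the projection onto the relevant interval, set
$$\hat t_j=\Pi(t_j+F_j(u,c)),\quad\hat L=\Pi(L\pm F_n(u,c)),\quad\hat\lambda=\Pi\Big(\frac1{kM_0}\int\min\{u^2,C_1^2w^2\}\Big).$$
The sign is chosen so that $\pm\bar F_n>0$ at the left end of $I$.

We have $\|f\|_\infty\le\|W-K*g_0(W)\|_\infty+C_0\varepsilon_0+o(\delta)$, where $o(\delta)$ depends only on the modulus of continuity of $g_0'$. We decrease $\delta$ if necessary, and then use \eqref{err} to choose $\varepsilon_0\le\delta$ and $k_0\ge1/\delta$ so that $\|\hat\phi\|_\infty+|\hat c|\le\delta$.

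For fixed $k\geq k_0$ we have thus defined a map from $\mc D$ to itself. Its image is relatively compact, because $\hat\phi+W$ is the convolution of $K$ with a uniformly bounded function. It is continuous, by dominated convergence and the uniqueness in Lemma \ref{lin2}. The Schauder--Tychonoff theorem provides a fixed point.

At the fixed point, $(u,c)$ solves \eqref{mod}. The sign conditions exclude $t_j=t_\pm$ and $L\in\partial I$. Hence $F_j(u,c)=0$ for $1\le j\le n$, and $c=0$ because $A_a(u)>0$. Thus $u=K*g_\lambda(u)$. Since $|u|+|\rho|\le C_1w$, we have $u\in H^{2s}$ and $\|u\|_2^2=\lambda kM_0$. Also $\mc P_x(u)=0$.

\smallskip
\textbf{Step 2:} continuous $g_\lambda$.

Extend $(g_\lambda(\tau)-g_0(\tau))/\tau$ by zero outside $0<|\tau|\le C_0$, and mollify it in $\tau$. This yields $C^1$ nonlinearities that satisfy \eqref{close} and converge to $g_\lambda$ uniformly for $\lambda\in[\frac12,2]$ and $|\tau|\le C_0-1$. For fixed $k$, the solutions from Step 1 are equicontinuous, bounded by $C_0-1$ and dominated by a fixed integrable function. Along a subsequence, the equation, the mass condition, the identity $\mc P_x(u)=0$ and the bound $\|u-W\|_\infty\le\delta$ pass to the limit.

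\smallskip
\textbf{Step 3:} the shape of $u$.

By \eqref{shape}, for $k_0$ large there are $n_2k$ disjoint balls $\overline B_{R_0}(z)$ on which $|u+Q(\cdot-z)|\le Q(0)/50$, while $u\ge-Q(0)/10$ outside them. So $\{u<\frac12\min u\}$ is contained in these balls and meets each of them. Inside each ball,
$$\emptyset\ne\{u<\tfrac34\min u\}\subset\{Q(\cdot-z)>\tfrac35Q(0)\}\subset\{u<\tfrac12\min u\},$$
and the middle set is connected. Hence $\#(u)=n_2k$.

If $u$ were radial about $x_0$, the sphere about $x_0$ through each centre $z$ would lie in the corresponding ball, by connectedness. Then $x_0$ would belong to all the balls, which is impossible. Finally, $u>0$ on $\Gamma_1$ if we also take $\delta<P(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Scale to $\mu=1$ and apply Theorems \ref{TFLS} and \ref{main} with $g_\lambda=g_0$. The solutions are distinct because $\#(u_k)=n_2k$.
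\end{proof}

\section{Generic Berestycki--Lions nonlinearities}\label{s6}

By Theorem \ref{main}, the conclusion of Theorem \ref{T1} holds in a neighbourhood of every $g_0\in\mc B$ that satisfies (H). Theorem \ref{T2} is therefore a consequence of the following result.

\begin{proposition}
The functions satisfying {\rm(H)} are dense in $\mc B$.
\end{proposition}

\begin{proof}
It suffices to approximate a $g\in\mc B$ that is $C^1$ and vanishes near $0$. Choose odd functions $h_j\in C^1_c(\R\setminus\{0\})$ whose span is dense in $C_0(0,\infty)$, with $|h_j'|\le2^{-j}$ and $|h_j(t)|\le2^{-j}|t|^{\bar p}$. For small $\varepsilon>0$ set
$$g_{\theta,\tau}(t)=g(t)+\theta|t|^{\bar p-1}t+\sum_j\tau_jh_j(t),\qquad(\theta,\tau)\in(-\varepsilon,\varepsilon)\times(-\varepsilon,\varepsilon)^{\mathbb N}.$$
We give the parameters the uniform product measure. Let $N'\in\{N-1,N\}$, let $K$ now denote the kernel in $\R^{N'}$, and consider
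\begin{equation}\label{gen}
(-\Delta)^su+u=g_{\theta,\tau}(u)\ \text{ in }\R^{N'},\qquad u>0,\qquad u\in C_0(\R^{N'}).
\end{equation}

\textbf{Step 1:} for every $\tau$ and almost every $\theta$, \eqref{gen} has a solution.

The functional $\frac12\|u\|_{H^s}^2-\int G_{\theta,\tau}(u^+)$ has the form $A(u)-(C_2+\theta)B(u)$, with $B(u)=\frac1{\bar p+1}\int(u^+)^{\bar p+1}\ge0$. If $C_2$ is large, then $A(u)\ge\frac12\|u\|_{H^s}^2$. By (g3) and a dilation, these functionals have mountain pass geometry with common endpoints. For such a family, \cite[Theorem 1.1]{Jea} gives for almost every $\theta$ a bounded Palais--Smale sequence at the positive mountain pass level.

Since $|g_{\theta,\tau}(t)|\le C|t|^{\bar p}$, this sequence does not tend to zero in $L^{\bar p+1}$. By Lions' lemma, suitable translates have a nonzero weak limit $u$, which is a nonnegative solution. The usual subcritical bootstrap and the strong maximum principle give $u\in C_0$ and $u>0$; see \cite{FQT}.

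\smallskip
\textbf{Step 2:} every solution of \eqref{gen} is strictly radially decreasing about some point, and it is nondegenerate if its radial kernel is trivial.

We recall the standard argument. Take $\omega>\max_{[0,\|u\|_\infty]}|g_{\theta,\tau}'|$ and a half-space $\Sigma$, with reflection $x\mapsto\bar x$. On odd functions, $((-\Delta)^s+1+\omega)^{-1}$ acts as an operator $\mc T$ on $\Sigma$. Its kernel is symmetric, positive and dominated by a convolution kernel of integral $1/(1+\omega)$.

The function $\phi(x)=u(\bar x)-u(x)$ satisfies $\phi=\mc T(b\phi)$ with $0<b<2\omega$. Outside a fixed ball, $b\le\omega+\frac12$ wherever $\phi<0$. Suppose that $\{\phi<0\}\cap\Sigma$ meets this ball in a set of small measure. Taking the supremum of $\phi^-$ then shows that $\phi\ge0$ on $\Sigma$, and so $\phi>0$ or $\phi\equiv0$. The method of moving planes now gives the first assertion. We take the centre to be the origin.

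Let $\phi$ be a bounded solution of the linearized equation, orthogonal to all the $\partial_iu$. Let $\phi_e$ be its odd part for $\Sigma=\{x\cdot e>0\}$. Both $\phi_e$ and $-\partial_eu$ solve $v=\mc T(bv)$ with $b=\omega+g_{\theta,\tau}'(u)$, and $-\partial_eu>0$ on $\Sigma$. Integrating $|\phi_e|\le\mc T(b|\phi_e|)$ against $-b\,\partial_eu$ gives equality. So $\phi_e$ has one sign on $\Sigma$, and it vanishes by orthogonality. As $e$ is arbitrary, $\phi$ is radial.

\smallskip
\textbf{Step 3:} for every $\theta$ and almost every $\tau$, all solutions of \eqref{gen} are nondegenerate.

Let $\Psi(u,\tau)=u-K*g_{\theta,\tau}(u)$, acting on radial functions in $C_0$. At a solution, $\partial_u\Psi$ is the identity minus a compact operator. The annihilator of its range consists of the functionals $f\mapsto\int fg_{\theta,\tau}'(u)\phi$, with $\phi\in\ker\partial_u\Psi\subset L^1$. On $\partial_{\tau_j}\Psi$ such a functional takes the value $-\int h_j(u)\phi$. Since $u$ is strictly decreasing and $\phi$ is radial, these values all vanish only if $\phi=0$.

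Hence, for some $J$, the derivative of $\Psi$ in $(u,\tau_1,\dots,\tau_J)$ is onto at this point, and so in a neighbourhood of it. For fixed $(\tau_j)_{j>J}$, the zeros of $\Psi$ in the neighbourhood form a $C^1$ manifold of dimension $J$. The degenerate zeros are the critical points of its projection to $\R^J$. By the theorems of Sard and Fubini, they occur only for a null set of $\tau$. Countably many such neighbourhoods cover all radial solutions, and Step 2 proves the claim.

\smallskip
The parameters for which \eqref{gen} has a solution, or a degenerate solution, form analytic and hence measurable sets. By Steps 1 and 3 and Fubini's theorem, applied for both values of $N'$, almost every $g_{\theta,\tau}$ satisfies (H). Finally $\|g_{\theta,\tau}-g\|\le C\varepsilon$.
\end{proof}

\section{Multiple normalized solutions}\label{s7}

\begin{proof}[Proof of Theorem \ref{T3}]
Replacing $u$ by a fixed multiple, we may assume that the limit in (g4) or (g5) is $1$. Let $g_0(t)=|t|^{p-1}t$, and take the constants of Theorem \ref{main}. The function $u(x)=\mu^{1/(p-1)}v(\mu^{1/(2s)}x)$ solves \eqref{eq} if and only if
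$$(-\Delta)^sv+v=g^{(\mu)}(v),\qquad g^{(\mu)}(t)=\mu^{-p/(p-1)}g(\mu^{1/(p-1)}t).$$
Moreover $\|u\|_2^2=\mu^\vartheta\|v\|_2^2$, where $\vartheta=\frac2{p-1}-\frac N{2s}$ has the sign of $1+\frac{4s}N-p$.

Under (g4), $g^{(\mu)}$ satisfies \eqref{close} for all small $\mu$. Under (g5) it does so for all large $\mu$, because $|g(t)-g_0(t)|\le\varepsilon|t|^p+C_\varepsilon|t|$ for every $\varepsilon>0$. Call these frequencies admissible. Given $m>0$ and $k\ge k_0$, put
$$\mu(\lambda)=\Big(\frac m{\lambda kM_0}\Big)^{1/\vartheta},\qquad g_\lambda=g^{(\mu(\lambda))},\qquad\lambda\in[\tfrac12,2].$$
If all the $\mu(\lambda)$ are admissible, Theorem \ref{main} gives $\lambda$ and $v$ with $\|v\|_2^2=\lambda kM_0$. The corresponding $u_k$ solves $(P_m)$ with $\mu_k=\mu(\lambda)$. It is nonradial, changes sign, satisfies the Pohozaev identity, and has $\#(u_k)=n_2k$.

In cases (i) and (ii), the frequencies are admissible for all $k\ge Cm$, which gives infinitely many distinct solutions. In case (iii) they are admissible for $k_0\le k\le c'm$, with some $c'>0$. This gives at least $c'm/2$ solutions for large $m$.

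It remains to estimate the energy in case (i). There $\mu_k\to0$ and $\|u_k\|_\infty\to0$, so $\int G(u_k)=(\frac1{p+1}+o(1))\int g(u_k)u_k$. With $a_k=\|(-\Delta)^{s/2}u_k\|_2^2$, the equation and the Pohozaev identity read
$$a_k+\mu_km=\int g(u_k)u_k,\qquad(N-2s)a_k+N\mu_km=2N\int G(u_k).$$
Consequently
$$\frac{\mc L(u_k)}{\mu_km}=\frac{s\,a_k}{N\mu_km}-\frac12\ \longrightarrow\ \frac{N(p-1)-4s}{2\big(2N-(N-2s)(p+1)\big)}<0 .$$
Thus $\mc L(u_k)<0$ for large $k$, and $\mc L(u_k)\to0$.
\end{proof}

\begin{remark}
Taking $g_\lambda=g^{(\mu)}$ independent of $\lambda$, we see that the conclusion of Theorem \ref{T1} holds for all small $\mu>0$ under {\rm(g4)}, and for all large $\mu$ under {\rm(g5)}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMPW} W. Ao, M. Musso, F. Pacard, J. Wei, \emph{Solutions without any symmetry for semilinear elliptic problems}, J. Funct. Anal. \textbf{270} (2016), 884--956.

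\bibitem{BW} T. Bartsch, M. Willem, \emph{Infinitely many nonradial solutions of a Euclidean scalar field equation}, J. Funct. Anal. \textbf{117} (1993), 447--460.

\bibitem{BL} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations. II}, Arch. Rational Mech. Anal. \textbf{82} (1983), 347--375.

\bibitem{CGT} S. Cingolani, M. Gallo, K. Tanaka, \emph{Normalized solutions for fractional nonlinear scalar field equations via Lagrangian formulation}, Nonlinearity \textbf{34} (2021), 4017--4056.

\bibitem{DDW} J. D\'avila, M. del Pino, J. Wei, \emph{Concentrating standing waves for the fractional nonlinear Schr\"odinger equation}, J. Differential Equations \textbf{256} (2014), 858--892.

\bibitem{DKW} M. del Pino, M. Kowalczyk, J. Wei, \emph{Concentration on curves for nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. \textbf{60} (2007), 113--146.

\bibitem{Fang} F. Fang, \emph{Infinitely many non-radial sign-changing solutions for a fractional Laplacian equation with critical nonlinearity}, arXiv:1408.3187.

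\bibitem{FQT} P. Felmer, A. Quaas, J. Tan, \emph{Positive solutions of the nonlinear Schr\"odinger equation with the fractional Laplacian}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{142} (2012), 1237--1262.

\bibitem{FL} R. L. Frank, E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. \textbf{210} (2013), 261--318.

\bibitem{FLS} R. L. Frank, E. Lenzmann, L. Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. \textbf{69} (2016), 1671--1726.

\bibitem{Iko} N. Ikoma, \emph{Multiplicity of radial and nonradial solutions to equations with fractional operators}, arXiv:1902.02029.

\bibitem{Jea} L. Jeanjean, \emph{On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{129} (1999), 787--809.

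\bibitem{JL} L. Jeanjean, S.-S. Lu, \emph{Nonradial normalized solutions for nonlinear scalar field equations}, Nonlinearity \textbf{32} (2019), 4942--4966.

\bibitem{JiL} W. Ji, Y. Luo, \emph{Existence of infinitely many nonradial solutions for $-\Delta u=g(u)$ in $\R^5$}, arXiv:2612.03198.

\bibitem{Las} N. Laskin, \emph{Fractional quantum mechanics and L\'evy path integrals}, Phys. Lett. A \textbf{268} (2000), 298--305.

\bibitem{LPY} W. Long, S. Peng, J. Yang, \emph{Infinitely many positive solutions for nonlinear fractional Schr\"odinger equations}, arXiv:1402.1902.

\bibitem{Lon} S. Longhi, \emph{Fractional Schr\"odinger equation in optics}, Opt. Lett. \textbf{40} (2015), 1117--1120.

\bibitem{LU} S. Lorca, P. Ubilla, \emph{Symmetric and nonsymmetric solutions for an elliptic equation on $\R^N$}, Nonlinear Anal. \textbf{58} (2004), 961--968.

\bibitem{Med} J. Mederski, \emph{Nonradial solutions of nonlinear scalar field equations}, Nonlinearity \textbf{33} (2020), 6349--6380.

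\bibitem{MPW} M. Musso, F. Pacard, J. Wei, \emph{Finite-energy sign-changing solutions with dihedral symmetry for the stationary nonlinear Schr\"odinger equation}, J. Eur. Math. Soc. \textbf{14} (2012), 1923--1953.

\bibitem{PWY} S. Peng, C. Wang, S. Yan, \emph{Construction of solutions via local Pohozaev identities}, J. Funct. Anal. \textbf{274} (2018), 2606--2633.

\bibitem{Sil} L. Silvestre, \emph{Regularity of the obstacle problem for a fractional power of the Laplace operator}, Comm. Pure Appl. Math. \textbf{60} (2007), 67--112.

\bibitem{TXZZ} X. Tang, G. Xu, C. Zhang, J. Zhang, \emph{Entire sign-changing solutions to the fractional critical Schr\"odinger equation}, arXiv:2008.02119.

\bibitem{WZ} L. Wang, C. Zhao, \emph{Infinitely many solutions to a fractional nonlinear Schr\"odinger equation}, arXiv:1403.0042.

\bibitem{WY} J. Wei, S. Yan, \emph{Infinitely many positive solutions for the nonlinear Schr\"odinger equations in $\R^N$}, Calc. Var. Partial Differential Equations \textbf{37} (2010), 423--439.

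\end{thebibliography}
\end{document}
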